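\documentclass[12pt]{article}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\GG}{\mathcal{G}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\widetilde{\nabla}}
\newcommand{\ddin}{\widetilde{\nabla}^\circ}
\newcommand{\ddinex}{\widetilde{\nabla}^e}

\title{Induced subdivisions and bounded expansion:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak proved that excluding a clique, an induced biclique, and all induced
subdivisions of a fixed graph forces bounded expansion. We give a short proof,
consisting of two first-moment computations and a greedy count. Its only external
ingredient is Mader's theorem on topological minors. In particular, the
K\"uhn--Osthus theorem on induced subdivisions is proved along the way, not assumed.
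\end{abstract}

All graphs are finite and simple. Replacing each edge of a graph $F$ by a path with
exactly $k$ internal vertices gives its \emph{$k$-subdivision}; if the paths are only
required to have at most $k$ internal vertices, the result is a
\emph{$(\le\!k)$-subdivision} of $F$. Following~\cite{dvorak}, we write $\dd_k(G)$ for
the largest average degree of a graph $F$ such that some $(\le\!k)$-subdivision of $F$ is
a subgraph of $G$. Requiring this subgraph to be induced defines $\ddin_k(G)$, and
requiring it to be an induced $k$-subdivision defines $\ddinex_k(G)$. Thus
$\ddinex_k\le\ddin_k\le\dd_k$, and for $k=0$ all three are equal to the maximum average
degree. A class $\GG$ has \emph{bounded expansion} if $\dd_k$ is bounded on $\GG$ for each
fixed $k$. It is \emph{nowhere-dense} if for each $k$ there is a complete graph none of
whose $(\le\!k)$-subdivisions is a subgraph of a member of $\GG$. See~\cite{nesbook} for
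background on these notions.

K\"uhn and Osthus~\cite{kuhndens} showed that graphs with no $K_{s,s}$ subgraph and no
induced subdivision of a fixed graph have bounded average degree. Dvo\v{r}\'ak extended
this from $\dd_0$ to all the parameters $\dd_k$.

\begin{theorem}[Dvo\v{r}\'ak~\cite{dvorak}]\label{thm-main}
Let $H$ be a graph and $s$ a positive integer. Suppose that no induced subgraph of a
member of a class $\GG$ is isomorphic to $K_s$, to $K_{s,s}$, or to a subdivision of $H$.
Then $\GG$ has bounded expansion.
\end{theorem}

The proof in~\cite{dvorak} is an induction on $k$. Its base case is the K\"uhn--Osthus
theorem, and its induction step passes through a sequence of auxiliary graphs in order to
apply two further results of~\cite{kuhndens}, Lemmas~18 and~20. The K\"uhn--Osthus theorem
has since been reproved with much better bounds~\cite{bbcd,dghms,gh,hmms}. These proofs
use a regularization procedure to obtain either an almost regular graph or a very
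unbalanced one, and then treat the two outcomes separately.

The purpose of this note is to prove Theorem~\ref{thm-main} without any of these results.
We orient the edges and control only the out-degrees. There is then no need for the
regular/unbalanced dichotomy, for induction on $k$, or for the theorems of Ramsey and of
K\H{o}v\'ari, S\'os and Tur\'an.

Call an orientation a \emph{$d$-orientation} if all its out-degrees are at most $d$.
The proof has two parts. The first is an inequality, obtained by a single random choice.

\begin{theorem}\label{thm-depth}
Let $d\ge 1$ and $k\ge 0$ be integers. If $G$ has a $d$-orientation, then
$$\dd_k(G)\le 2d+8d^2\sum_{j=1}^k (j+2)^2\,\ddinex_j(G).$$
\end{theorem}

The second part supplies the orientation. It is a form of the result of K\"uhn and
Osthus~\cite{kuhndens}; our contribution is the proof, in which we make no attempt to match
the known bounds.

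\begin{theorem}\label{thm-orient}
For all positive integers $r$, $s$ and $t$, there is a positive integer $d$ with the
following property. Every graph $G$ with $\ddinex_1(G)\le t$ that has no induced $K_r$ and
no induced $K_{s,s}$ has a $d$-orientation.
\end{theorem}

Theorem~\ref{thm-depth} alone also yields the two characterizations given in~\cite{dvorak}.

\begin{theorem}[Dvo\v{r}\'ak~\cite{dvorak}]\label{thm-char}
Let $\GG$ be a class of graphs, and let $\rho$ be either $\ddin$ or $\ddinex$.
\begin{itemize}
\item[(a)] $\GG$ has bounded expansion if and only if $\rho_k$ is bounded on $\GG$ for each
$k\ge 0$.
\item[(b)] $\GG$ is nowhere-dense if and only if, for each $k\ge 0$, the $n$-vertex induced
subgraphs $G'$ of members of $\GG$ satisfy $\rho_k(G')\le n^{o(1)}$.
\end{itemize}
\end{theorem}

Several of the ideas below have appeared before. Cleaning up a subdivision by random
sampling goes back to~\cite{kuhndens}; see also~\cite{hmms}, and~\cite{munaro} for shallow
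clique minors in degenerate graphs. The closest predecessor of Lemma~\ref{lemma-sample} is
the construction of dense induced bipartite subgraphs by Kwan, Letzter, Sudakov and
Tran~\cite{klst}, streamlined by Glock~\cite{glock}. From it we take the two-set random
experiment and the induction on the clique number. The point of our variant is to ask for
\emph{exactly} $s$ neighbors in a much smaller set. The resulting graph has an
$s$-orientation however unbalanced it is, so Theorem~\ref{thm-depth} applies to it.
Such graphs also serve as an intermediate step in~\cite{bbcd,gh}. The count in
Lemma~\ref{lemma-count} is a standard way of bounding the number of neighborhoods in a
sparse graph; see Gajarsk\'y et al.~\cite{gajarsky}.

\section{The proofs}

We write $N^+(v)$ for the set of out-neighbors of $v$. In a graph with a $d$-orientation,
any $m$ vertices span at most $dm$ edges. Conversely, if $\dd_0(G)\le d$, then repeatedly
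deleting a vertex of minimum degree orders $V(G)$ so that each vertex has at most $d$ later
neighbors; in particular, $G$ has a $d$-orientation.

\begin{proof}[Proof of Theorem~\ref{thm-depth}]
Fix a $d$-orientation of $G$ and a $(\le\!k)$-subdivision in $G$ of an $n$-vertex graph $F$.
We regard $V(F)$ as a subset of $V(G)$ and let $P_e$ be the path representing $e\in E(F)$.
By shortcutting, we may assume that each $P_e$ is an induced path. Let $E_j$ be the set of
edges $e$ for which $P_e$ has exactly $j$ internal vertices. Since $E_0\subseteq E(G)$, we
have $|E_0|\le dn$.

Fix $j\in\{1,\ldots,k\}$. A \emph{piece} is either a single vertex of $F$ or the interior of
a path $P_e$ with $e\in E_j$. The pieces are disjoint, and each such path consists of three
of them. Select each piece independently with probability $p=\frac{1}{2d(j+2)}$. Call
$e\in E_j$ \emph{good} if the three pieces of $P_e$ are selected, and no other selected piece
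contains an out-neighbor of a vertex of $P_e$. The vertices of $P_e$ have at most $d(j+2)$
out-neighbors in total, so $e$ is good with probability at least $p^3(1-d(j+2)p)=p^3/2$.

The union $U$ of the paths $P_e$ over all good $e$ is an induced subgraph of $G$. Indeed,
let $x\to y$ be an edge of $G$ with $x,y\in V(U)$, and choose a good $e$ with $x\in V(P_e)$.
The piece containing $y$ is selected, so it is a piece of $P_e$. As $P_e$ is induced, $xy$
is an edge of $P_e$.

Now $U$ is the $j$-subdivision of the graph formed by the good edges, and all vertices of
that graph are selected. Hence the number of good edges is always at most
$\frac12\ddinex_j(G)$ times the number of selected vertices of $F$. Taking expectations
gives $p^3|E_j|\le \ddinex_j(G)\,pn$, that is,
$$|E_j|\le 4d^2(j+2)^2\,\ddinex_j(G)\,n.$$
Summing over $j$ gives the required bound on $2|E(F)|/n$.
\end{proof}

We derive Theorem~\ref{thm-orient} from two lemmas. The first says that certain induced
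bipartite subgraphs cannot be very unbalanced.

\begin{lemma}\label{lemma-count}
For all positive integers $s$ and $t$, there is a positive integer $K$ with the following
property. Let $G$ have a bipartition $(A,B)$ in which every vertex of $A$ has degree exactly
$s$. If $\ddinex_1(G)\le t$ and $G$ has no induced $K_{s,s}$, then $|A|\le K|B|$.
\end{lemma}
\begin{proof}
Orienting the edges from $A$ to $B$ and applying Theorem~\ref{thm-depth}, we get
$\dd_1(G)\le D$, where $D=2s+72s^2t$.

Build a graph $F$ on $B$, initially without edges, by examining the vertices $a\in A$ one at
a time. If some two neighbors of $a$ are not yet adjacent in $F$, join one such pair and
call $a$ \emph{used}. The $1$-subdivision of $F$ is a subgraph of $G$, so $\dd_0(F)\le D$.
Order $B$ so that each vertex has at most $D$ later neighbors in $F$. Counting by the first
vertex, we see that $F$ has at most $D|B|$ edges and at most $D^{s-1}|B|$ cliques of size $s$.

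There are $|E(F)|$ used vertices. The neighborhood of an unused vertex of $A$ is a clique of
size $s$ in $F$, and fewer than $s$ vertices of $A$ can share a neighborhood. Thus we can
take $K=D+sD^{s-1}$.
\end{proof}

The second lemma finds very unbalanced subgraphs of this kind.

\begin{lemma}\label{lemma-sample}
For all positive integers $s$, $c$ and $K$, there is a positive integer $d_0$ such that the
following holds for $d\ge d_0$. Let $G$ be a non-null oriented graph in which, for every
vertex $v$, the set $N^+(v)$ has size $d-1$ or $d$ and spans at most $cd$ edges. Then $G$ has
disjoint independent sets $A$ and $B$ such that $|A|>K|B|$ and every vertex of $A$ has exactly
$s$ neighbors in $B$.
\end{lemma}
\begin{proof}
Asymptotic notation refers to $d\to\infty$ with $s$, $c$ and $K$ fixed, and is uniform in $G$.
Let $n=|V(G)|$, and put
$$\varepsilon=\frac{1}{4(2K+s+2)},\qquad p=\frac{\varepsilon}{d},\qquad
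\alpha=\frac{1}{2d},\qquad q=\frac{\alpha}{\binom{d}{s}p^s}.$$
Since $\binom{d}{s}p^s\to\varepsilon^s/s!$, we have $q=O(1/d)$; in particular, $p+q\le 1$ for
large $d$. Independently for each vertex, color it blue with probability $p$, color it red
with probability $q$, and otherwise leave it uncolored.

A \emph{candidate} is a red vertex with exactly $s$ blue out-neighbors. A vertex of
out-degree $m\in\{d-1,d\}$ is a candidate with probability $q\binom{m}{s}p^s(1-p)^{m-s}$.
This is at most $\alpha$, and at least
$\alpha(1-s/d)(1-\varepsilon)=\alpha(1-\varepsilon-o(1))$.
Discard a candidate $a$ if
\begin{itemize}
\item[(i)] two colored out-neighbors of $a$ are adjacent, or
\item[(ii)] $a$ has a blue in-neighbor, or
\item[(iii)] a blue out-neighbor of $a$ has a blue out-neighbor outside $N^+(a)$, or
\item[(iv)] some candidate $a'\in N^+(a)$ has no blue out-neighbor in common with $a$.
\end{itemize}
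Let $A$ consist of the remaining candidates, and let $B$ consist of the blue vertices with no
blue out-neighbor. Clearly $B$ is independent and disjoint from $A$. The set $A$ is
independent, since an edge $a\to a'$ between two candidates causes $a$ to be discarded: by~(i)
if they have a common blue out-neighbor, and by~(iv) otherwise. By~(ii), each vertex of $A$
has exactly $s$ blue neighbors, and by~(i) and~(iii) they all belong to $B$.

It remains to bound the expected number of candidates to which each rule applies.
\begin{itemize}
\item[(i)] For each $a$, there are at most $cd$ edges in $N^+(a)$. This gives at most
$n\cdot cd\cdot q(p+q)^2=O(n/d^2)=o(\alpha n)$.
\item[(ii)] There are at most $nd$ edges $b\to a$. For each of them $b\notin N^+(a)$, so the
color of $b$ is independent of whether $a$ is a candidate. This gives at most
$nd\cdot p\alpha=\varepsilon\alpha n$.
\item[(iii)] For each $a$, choose the set $S$ of its $s$ blue out-neighbors, a vertex $b\in S$,
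and a further blue vertex in $N^+(b)\setminus N^+(a)$. This gives at most
$n\cdot q\binom{d}{s}p^s\cdot sdp=s\varepsilon\alpha n$.
\item[(iv)] For each edge $a\to a'$, both ends must be red, and there must be \emph{disjoint}
blue sets $S\subseteq N^+(a)$ and $S'\subseteq N^+(a')$ of size $s$. This gives at most
$nd\bigl(q\binom{d}{s}p^s\bigr)^2=\alpha n/2$.
\end{itemize}
Since $\EE|B|\le pn=2\varepsilon\alpha n$, we obtain
$$\EE\bigl[|A|-K|B|\bigr]\ge \alpha n\Bigl(\tfrac12-(2K+s+2)\varepsilon-o(1)\Bigr)
=\alpha n\Bigl(\tfrac14-o(1)\Bigr).$$
For large $d$ this is positive, so some coloring has $|A|>K|B|$.
\end{proof}

The out-degrees are made almost equal by the standard device of reversing paths.

\begin{proof}[Proof of Theorem~\ref{thm-orient}]
Fix $s$ and $t$, and let $K$ be given by Lemma~\ref{lemma-count}. We use induction on $r$.
For $r\le 2$ the graph has no edges. Let $r\ge 3$, let $c$ be the bound for $r-1$, and let
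$d_0$ be given by Lemma~\ref{lemma-sample}. We show that $G$, which we may assume to be
non-null, has a $d_0$-orientation. Note that the hypotheses on $G$ pass to its induced
subgraphs.

Orient $G$ so as to minimize the sum of the squares of the out-degrees. Let $v$ be a vertex
of maximum out-degree $d$, and let $R$ be the set of vertices reachable from $v$ by directed
paths, including $v$ itself. If some $u\in R$ had out-degree at most $d-2$, then reversing a
directed path from $v$ to $u$ would decrease the sum. As no edge leaves $R$, all out-degrees
in $G[R]$ are $d-1$ or $d$. Each out-neighborhood induces a graph with no $K_{r-1}$, so by
induction it spans at most $cd$ edges.

If $d\ge d_0$, then Lemma~\ref{lemma-sample} applied to $G[R]$ gives sets $A$ and $B$ such
that $G[A\cup B]$ contradicts Lemma~\ref{lemma-count}. Hence $d<d_0$.
\end{proof}

Next we deduce the characterizations, which are not needed for Theorem~\ref{thm-main}.

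\begin{proof}[Proof of Theorem~\ref{thm-char}]
Every graph $G$ has a $d$-orientation with $d=\lfloor\rho_0(G)\rfloor+1$. By
Theorem~\ref{thm-depth}, the value $\dd_k(G)$ is therefore bounded by a polynomial, depending
only on $k$, in $\rho_0(G),\ldots,\rho_k(G)$. Together with $\rho_k\le\dd_k$, this proves~(a).

For~(b), recall from~\cite{nesbook} that $\GG$ is nowhere-dense exactly when, for each $k$,
the $n$-vertex subgraphs $G'$ of its members satisfy $\dd_k(G')\le n^{o(1)}$. It suffices to
test induced subgraphs, because adding edges does not decrease $\dd_k$. The same two
inequalities now prove~(b), since bounds of the form $n^{o(1)}$ are preserved by finite sums
and products.
\end{proof}

Finally, we use the following classical fact about subdivisions that need not be induced.

\begin{theorem}[Mader~\cite{mader}]\label{thm-mader}
For every graph $H$, there is a positive integer $t$ such that each graph of average degree
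greater than $t$ has a subgraph that is a subdivision of $H$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $t$ be given by Theorem~\ref{thm-mader}, and let $d$ be given by
Theorem~\ref{thm-orient} with $r=s$. Consider $G\in\GG$, and suppose that for some $j\ge 1$,
the $j$-subdivision of a graph $F$ is an induced subgraph of $G$. Then so is the
$j$-subdivision of every subgraph of $F$, because an edge of $F$ can be removed by deleting
the interior of its path. Hence no subgraph of $F$ is a subdivision of $H$, and $F$ has
average degree at most $t$.

Thus $\ddinex_j(G)\le t$ for all $j\ge 1$. By Theorem~\ref{thm-orient}, $G$ has a
$d$-orientation, and Theorem~\ref{thm-depth} gives
$$\dd_k(G)\le 2d+8d^2t\,k(k+2)^2\qquad\text{for all $k\ge 0$.}$$
As $d$ and $t$ depend only on $H$ and $s$, the class $\GG$ has bounded expansion.
\end{proof}

\end{document}
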